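\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{float}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\can}{\mathrm{c}}
\newcommand{\cProj}{\mathcal{P}roj}
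\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[The minimal model program without Stein factorization]{An algorithm for the three-dimensional minimal model program without Stein factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yasuda's theorem that a version of the minimal
model program for log terminal threefolds can be run by an algorithm.
Each contraction and each relative canonical model is read off from the
graph of the map given by a complete linear system \(|mK+nH|\). The proof
is valid over every computable field of characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

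\section{Introduction}

The minimal model program simplifies a projective variety step by step,
until its canonical divisor becomes either nef or negative on the fibers
of a fibration. For threefolds in characteristic zero, the steps exist and
the process ends; see \cite{KMM87,KM98} for the general theory. It is a
separate problem to find the steps from the equations of the variety.
Lazi\'c and Schreyer \cite{LS22} treated particular threefolds by computer
algebra, and general approaches were suggested in
\cite[Section 10.4]{Yas23} and \cite{Laz24}. Yasuda \cite{Yas26} then
solved the problem in dimension three, for a version of the program that
contracts extremal faces. Hashizume \cite[Corollary 1.8]{Has26} has since
shown that the same algorithm is valid in any dimension when \(K_X\) or
\(-K_X\) is big.

The aim of this paper is to give a simpler proof of the main theorem of
\cite{Yas26}. We prove it in the following form.

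\begin{thm}[{cf.~\cite[Theorem 1.1]{Yas26}}]
\label{thm:main}
Let \(k\) be a computable field of characteristic zero. Given a normal
projective threefold \(X\) over \(k\) with only log terminal singularities,
Algorithm \ref{algo:MMP} computes a finite sequence
\[
X=X_{0}\overset{f_{1}}{\dashrightarrow}X_{1}
\overset{f_{2}}{\dashrightarrow}\cdots
\overset{f_{\ell}}{\dashrightarrow}X_{\ell}\qquad(\ell\ge0)
\]
such that the following hold.
\begin{enumerate}
\item When \(X_{i-1}\) is \(\QQ\)-Gorenstein, \(f_i\) is the contraction of
a \(K\)-negative extremal face.
\item When \(X_{i-1}\) is not \(\QQ\)-Gorenstein,
\(f_i^{-1}\colon X_i\to X_{i-1}\) is its relative canonical model.
\item Either all the \(f_i\) are birational and \(K_{X_\ell}\) is nef, or
\(f_\ell\) is a \(K\)-negative fibration, that is, a contraction as in (1)
with \(\dim X_\ell<3\).
\end{enumerate}
\end{thm}

In \cite{Yas26} the field is also required to have a splitting algorithm.
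We can drop this hypothesis, because we never factor a polynomial.

Our algorithm uses a single geometric construction. For a threefold in a
projective space with hyperplane class \(H\), it forms the graph of the
rational map given by \(|mK+nH|\). Let us explain why this suffices for
contractions. If \(L=mK+nH\) is base-point-free with \(m,n>0\), then the
positive multiples of \(L\) have no higher cohomology. A Koszul complex
then shows that the morphism given by \(|4L|\) is already a contraction
onto its image. So we run through the pairs \((m,n)\) until we meet a
base-point-free \(L\) for which \(n=0\) or this morphism is not injective.
In the first case \(K\) is nef, and in the second we have found the next
contraction. The relative canonical model of the target of a birational
contraction is itself one of the graphs attached to that target.

\subsection*{Comparison with earlier work}

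We keep the strategy of \cite{Yas26}: contract at the nef threshold, and
find the relative canonical model by trying the blow-ups of the sheaves
\(\cO(mK)\) in turn until one is small and satisfies \(S_2\). We also rely
on the same classical theorems on threefolds, namely abundance and the
existence and termination of flips. The simplifications are as follows.
\begin{enumerate}
\item The main difficulty in \cite{Yas26} is the computation of Stein
factorizations, through bigraded global Hom modules on quotient stacks
\cite[Sections 4 and 5]{Yas26}. Lemma \ref{lem:four} replaces all of this.
\item One search decides nefness and finds the threshold and the
contraction. No effective base point free theorem is needed.
\item We work in ordinary projective spaces and their products. The toric
varieties of \cite[Section 2]{Yas26} do not occur, nor do the stacks and
the computation of minimal primes in \cite[Section 6]{Yas26}.
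\item The existence of relative canonical models and the termination of
the algorithm both follow from one application of the classical program,
Lemma \ref{lem:lift}.
\end{enumerate}

The argument for Lemma \ref{lem:four} is a standard use of
Castelnuovo--Mumford regularity. For an ample divisor, the statement is
Fujino's effective very ampleness lemma \cite[Lemma 7.1]{Fuj17}, which
corrects \cite[Lemma 1.2]{Kol93}. Computing models by bounding the degrees
of generators of adjoint rings is also the theme of \cite{Laz24}. The
lifting in Lemma \ref{lem:lift} is a known technique as well;
\cite{Yas26} takes it from \cite[Theorem 3.9]{Has25}. We do not recover
the algorithm of \cite{Yas26} for the Stein factorization of an arbitrary
morphism, and we make no claim about efficiency.

\subsection*{Convention}

A field is \emph{computable} if its elements are encoded by finite data so
that the field operations are computable and equality is decidable. We fix
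such a field \(k\) of characteristic zero. Varieties are integral and
projective, and a threefold is a variety of dimension three. A normal
variety is \emph{\(\QQ\)-Gorenstein} if its canonical divisor is
\(\QQ\)-Cartier. Log terminal varieties are normal and \(\QQ\)-Gorenstein
by definition.

As \(k\) is countable, we can regard it as a subfield of \(\CC\). If \(X\)
is a normal variety over \(k\), then \(X_\CC\) is a disjoint union of
finitely many normal complex varieties that are conjugate over \(k\).
Cohomology, the sheaves \(\cO_X(mK_X)\) and relative \(\Proj\) commute with
this extension. Normality, log terminality, nefness, relative ampleness,
global generation, smallness and finite generation hold over \(k\) exactly
when they hold over \(\CC\). As in \cite{Yas26}, we may therefore quote
theorems on complex varieties. The inclusion \(k\subset\CC\) is used only
in proofs.

\section{Embedded varieties and pluricanonical sheaves}
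\label{sec:data}

\subsection{Embedded varieties and graphs}
\label{subsec:graphs}

\begin{defn}
An \emph{embedded variety} is a closed subvariety \(X\subset\PP^N\) given
by generators of its homogeneous prime ideal
\(\fp\subset S:=k[\bx]=k[x_0,\dots,x_N]\). We write \(R:=S/\fp\), and \(H\)
for the hyperplane class of \(X\). A morphism of embedded varieties is
given by generators of the bihomogeneous prime ideal of its graph.
\end{defn}

With Gr\"obner bases one computes kernels of ring maps and dimensions, as
well as tensor products, Hom, Ext, annihilators and Fitting ideals of
finitely presented modules. One also decides whether a polynomial lies in
the radical of an ideal. These procedures use only the arithmetic of \(k\);
see \cite[Section 15.10]{Eis95} and \cite{GP08}. The Jacobian criterion
gives equations for the singular locus \(\Sing X\).

Let \(s_0,\dots,s_r\in R\) be forms of the same degree, not all zero. The
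\emph{graph} \(\Gamma\subset X\times\PP^r\) of the rational map
\((s_0:\dots:s_r)\) is the closure of its graph over its domain of
definition. The ideal \(J(\bx,\by)\) of \(\Gamma\) is the kernel of
\begin{equation}
\label{eq:graph}
k[\bx,\by]\to R[t],\qquad x_i\mapsto x_i,\quad y_j\mapsto s_jt,
\end{equation}
and the image of \(\Gamma\) in \(\PP^r\) has ideal
\(J(\bx,\by)\cap k[\by]\). Apply the same construction to the forms
\(x_is_j\). The image is then the Segre embedding of \(\Gamma\), and the
graph, with its factors exchanged, is that of the projection
\(\Gamma\to X\). Thus we can compute \(\Gamma\to X\) as a morphism of
embedded varieties.

If the rational map is a morphism, we can decide whether it is injective
on \(\overline k\)-points. By the Nullstellensatz, this is so exactly when
all the polynomials \((x_ix'_j-x_jx'_i)y_h\) lie in the radical of
\(J(\bx,\by)+J(\bx',\by)\subset k[\bx,\bx',\by]\).

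\begin{rem}
\label{rem:weights}
The input in \cite{Yas26} may be \(\Proj R\) with variables of positive
degrees \(c_0,\dots,c_N\). Put \(l:=\lcm(c_0,\dots,c_N)\) and \(e:=(N+1)l\).
Any monomial of degree at least \(e\) is divisible by some \(x_i^{l/c_i}\).
Using this \(N+1\) times, we see that any monomial of degree at least
\(2e\) has a factor of degree \(e\). Hence the monomials of degree \(e\)
generate the \(e\)-th Veronese subring of \(R\), and they present
\(\Proj R\) as an embedded variety. Forms in the new coordinates are
elements of \(R\), so \eqref{eq:graph} also expresses graphs in the
original coordinates. It is therefore enough to treat embedded varieties.
\end{rem}

\subsection{Pluricanonical sheaves}

Let \(X\subset\PP^N\) be an embedded threefold, not necessarily normal, and
put \(c:=N-3\). For \(m\ge1\) we can compute the graded \(R\)-modules
\[
\Omega:=\Ext^c_S(R,S(-N-1)),\qquad
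M_m:=\Hom_R\bigl(\Hom_R(\Omega^{\otimes m},\Omega),\Omega\bigr).
\]
We denote by \(\cF^X_{m,n}\) the sheaf on \(X\) associated with \(M_m(n)\).

\begin{lem}
\label{lem:S2}
The module \(M_m\) is torsion-free of rank one, and the following hold.
\begin{enumerate}
\item We have \(H^0(X,\cF^X_{m,n})=(M_m)_n\).
\item If \(X\) is normal, then \(\cF^X_{m,n}\cong\cO_X(mK_X+nH)\).
\item If \(\dim\Sing X\le1\) and \(\cF^X_{m,0}\) is invertible, then \(X\)
is normal.
\end{enumerate}
\end{lem}

\begin{proof}
Let \(T\) be the quotient of \(S\) by a regular sequence of \(c\) forms in
\(\fp\). Up to a shift of degrees, \(\Omega\cong\Hom_T(R,T)\)
\cite[Lemma 1.2.4]{BH98}. Hence \(\Hom_R(P,\Omega)\cong\Hom_T(P,T)\) for
every finite \(R\)-module \(P\), and this is the kernel of a map of finite
free \(T\)-modules. Since \(T\) is Cohen--Macaulay, the depth of \(M_m\) at
each prime \(\fq\supset\fp\) is at least
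\(\min\{2,\dim T_\fq\}=\min\{2,\dim R_\fq\}\). So \(M_m\) is torsion-free
and satisfies \(S_2\). The depth bound at the irrelevant ideal gives (1).

The sheaf associated with \(\Omega\) is the dualizing sheaf \(\omega_X\).
On the smooth locus, \(\cF^X_{m,n}\) is therefore the line bundle
\(\omega_X^{\otimes m}(n)\). This shows that the rank is one. It also gives
(2), because a torsion-free \(S_2\) sheaf on a normal variety is determined
by its restriction to the smooth locus. In (3), the sheaf \(\cO_X\) is
locally isomorphic to \(\cF^X_{m,0}\) and so satisfies \(S_2\), and Serre's
normality criterion applies.
\end{proof}

When \(\cF^X_{m,n}\) is globally generated, we write
\(\Phi^X_{m,n}\colon X\dashrightarrow\PP^r\) for the rational map given by
a basis of its global sections. It is a morphism wherever the sheaf is
invertible.

\begin{lem}[{cf.~\cite[Propositions 10.1 and 10.3]{Yas23}}]
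\label{lem:tests}
We can decide whether \(\cF^X_{m,n}\) is invertible and whether it is
globally generated. In the latter case we can compute the graph of
\(\Phi^X_{m,n}\).
\end{lem}

\begin{proof}
A torsion-free sheaf of rank one is invertible exactly when it is locally
generated by one element. In our case, this means that the first Fitting
ideal of \(M_m\) has no zero on \(X\). By Lemma \ref{lem:S2}(1), global
generation means that \(M_m/R\cdot(M_m)_n\) has finite length. Finally, a
nonzero homogeneous element of \(\Hom_R(M_m,R)\) is injective. It sends a
basis of \((M_m)_n\) to forms \(s_0,\dots,s_r\) that define
\(\Phi^X_{m,n}\), and we apply \eqref{eq:graph}.
\end{proof}

\section{Nef thresholds and contraction morphisms}
\label{sec:contractions}

In this section, \(X\) is an embedded log terminal threefold. A morphism
\(f\colon X\to W\) of varieties is the \emph{contraction of a
\(K\)-negative extremal face} if \(f_*\cO_X=\cO_W\) and there is a nonzero
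extremal face \(F\) of the Mori cone \(\NE(X)\) such that \(K_X\) is
negative on \(F\setminus\{0\}\) and \(f\) contracts exactly the curves with
class in \(F\). The first condition implies that \(W\) is normal. We use
the following classical results.

\begin{thm}
\label{thm:classical}
The following hold.
\begin{enumerate}
\item \textup{(Vanishing \cite[Theorem 1-2-5]{KMM87})} If \(L\) is Cartier
and \(L-K_X\) is ample, then \(H^i(X,L)=0\) for \(i>0\).
\item \textup{(Rationality and base point freeness
\cite[Theorems 3.5 and 3.3]{KM98})} If \(K_X\) is not nef, then the nef
threshold \(\lambda:=\min\{t\ge0\mid K_X+tH\text{ is nef}\}\) is a positive
rational number, and \(K_X+\lambda H\) is semi-ample.
\item \textup{(Abundance \cite{KMM94})} If \(K_X\) is nef, then it is
semi-ample.
\end{enumerate}
\end{thm}

The next lemma is the reason why Stein factorization is not needed.

\begin{lem}
\label{lem:four}
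Let \(m,n\ge1\), and suppose that \(L:=mK_X+nH\) is Cartier and
base-point-free. Let \(f\colon X\to W\) be the morphism \(\Phi^X_{4m,4n}\)
onto its image. Then \(f_*\cO_X=\cO_W\). Moreover, \(f\) is injective on
\(\overline k\)-points if and only if \(L\) is ample.
\end{lem}

\begin{proof}
For \(j\ge1\), the divisor \(jL-K_X=(j-1/m)L+(n/m)H\) is ample. Hence
\(H^i(X,jL)=0\) for all \(i,j\ge1\). Put \(V:=H^0(X,L)\). Since \(L\) is
base-point-free, the Koszul complex
\[
\cdots\to{\textstyle\bigwedge^{i+1}}V\otimes\cO_X((j-i)L)\to\cdots\to
V\otimes\cO_X(jL)\to\cO_X((j+1)L)\to0
\]
is exact. Let \(j\ge4\). Then \(H^i(X,(j-i)L)=0\) for all \(i\ge1\), by the
vanishing above if \(i\le3\) and by dimension if \(i>3\). Breaking the
complex into short exact sequences, we conclude that
\[
V\otimes H^0(X,jL)\to H^0(X,(j+1)L)
\]
is surjective for \(j\ge4\). A product of four elements of \(V\) lies in
\(H^0(X,4L)\). By induction on \(j\), the composite
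\[
\Sym^jH^0(X,4L)\to H^0(W,\cO_W(j))\to H^0(W,(f_*\cO_X)(j))=H^0(X,4jL)
\]
is therefore surjective for every \(j\ge1\). As \((f_*\cO_X)(j)\) is
globally generated for \(j\gg0\), the inclusion \(\cO_W\subset f_*\cO_X\)
is an equality.

If \(f\) is injective, then it is finite, and \(L\) is ample. If \(L\) is
ample, then \(f\) is finite, and it is an isomorphism because
\(f_*\cO_X=\cO_W\).
\end{proof}

\begin{algorithm}[H]
\raggedright
\caption{Deciding nefness and finding a contraction}
\label{algo:contraction}

\textbf{Input:} An embedded log terminal threefold \(X\).

\textbf{Output:} The answer ``nef'' if \(K_X\) is nef, and a contraction
\(f\colon X\to W\) otherwise.

\textbf{Procedure:} Go through the pairs of integers \((m,n)\) with
\(m\ge1\) and \(n\ge0\) in order of increasing \(m+n\). Whenever
\(\cF^X_{m,n}\) is invertible and globally generated, do the following.
\begin{enumerate}
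\item If \(n=0\), return ``nef.''
\item If \(n>0\), compute the morphism \(f=\Phi^X_{4m,4n}\) and its image
\(W\). If \(f\) is not injective on \(\overline k\)-points, return
\(f\colon X\to W\).
\end{enumerate}
\end{algorithm}

\begin{prop}
\label{prop:contraction}
Algorithm \ref{algo:contraction} stops. It returns ``nef'' if and only if
\(K_X\) is nef. Otherwise it stops at a pair with \(n/m=\lambda\), the
morphism \(f\) is the contraction of a \(K\)-negative extremal face, and
\(-K_X\) is \(f\)-ample.
\end{prop}

\begin{proof}
Every step is effective by Section \ref{sec:data}. By Lemma
\ref{lem:four}, a pair stops the search exactly when \(L:=mK_X+nH\) is
Cartier and base-point-free and, in addition, \(n=0\) or \(L\) is not
ample.

Suppose that \(K_X\) is nef. Then \(L\) is ample for \(n>0\), so only a
pair \((m,0)\) can stop the search. Some such pair does, by abundance.

Suppose that \(K_X\) is not nef. The divisor \(K_X+tH\) is not nef for
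\(0\le t<\lambda\) and is ample for \(t>\lambda\), so only a pair with
\(n/m=\lambda\) can stop the search. Some such pair does, since
\(K_X+\lambda H\) is semi-ample by Theorem \ref{thm:classical}(2) and is
not ample by the minimality of \(\lambda\). For the morphism returned, we
have \(f_*\cO_X=\cO_W\) by Lemma \ref{lem:four}, and
\begin{equation}
\label{eq:pullback}
4m(K_X+\lambda H)=4L\sim f^*A,
\end{equation}
where \(A\) is the hyperplane class of \(W\). Thus \(-K_X\) is
\(f\)-ample, and \(f\) contracts exactly the curves in the extremal face
\(F:=\NE(X)\cap L^\perp\). This face is nonzero because \(f\) is not
finite. For \(z\in F\setminus\{0\}\), Kleiman's criterion gives
\(K_X\cdot z=-\lambda H\cdot z<0\).
\end{proof}

\section{Relative canonical models and the minimal model program}

\subsection{Computing relative canonical models}

\begin{defn}
Let \(W\) be a normal variety and put
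\(\cA_W:=\bigoplus_{j\ge0}\cO_W(jK_W)\). If this \(\cO_W\)-algebra is
finitely generated, we call \(W^\can:=\cProj_W\,\cA_W\to W\) the
\emph{relative canonical model} of \(W\).
\end{defn}

We recall its standard characterization. A birational morphism is
\emph{small} if its exceptional locus has codimension at least two.

\begin{lem}[{\cite[Lemma 6.2]{KM98}}]
\label{lem:criterion}
The algebra \(\cA_W\) is finitely generated if and only if there is a small
birational morphism \(g\colon Z\to W\) from a normal variety such that
\(K_Z\) is \(\QQ\)-Cartier and \(g\)-ample. Every such \(Z\) is isomorphic
to \(W^\can\) over \(W\).
\end{lem}

In particular, \(W^\can=W\) when \(W\) is \(\QQ\)-Gorenstein.

\begin{algorithm}[H]
\raggedright
\caption{Finding the relative canonical model}
\label{algo:model}

\textbf{Input:} A normal embedded threefold \(W\) such that \(\cA_W\) is
finitely generated.

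\textbf{Output:} The morphism \(W^\can\to W\), and the answer to whether
\(W\) is \(\QQ\)-Gorenstein.

\textbf{Procedure:} For \(m=1,2,\dots\), do the following.
\begin{enumerate}
\item Find the least \(n\ge0\) such that \(\cF^W_{m,n}\) is globally
generated. Compute the graph \(Z\subset W\times\PP^r\) of \(\Phi^W_{m,n}\),
its Segre embedding, and the projection \(g\colon Z\to W\).
\item If \(\dim g^{-1}(\Sing W)\le1\) and \(\cF^Z_{m,0}\) is invertible,
return \(g\), and declare \(W\) to be \(\QQ\)-Gorenstein if and only if
\(\cF^W_{m,0}\) is invertible.
\end{enumerate}
\end{algorithm}

\begin{prop}
\label{prop:model}
Algorithm \ref{algo:model} stops, and its output is correct.
\end{prop}

\begin{proof}
The integer \(n\) exists by Serre's theorem, and every step is effective by
Section \ref{sec:data}. Let \(A\) be the hyperplane class of \(W\), and let
\(B\) be the pullback to \(Z\) of that of \(\PP^r\). Then \(B\) is
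\(g\)-ample. On the smooth locus \(U\) of \(W\), the sheaf \(\cF^W_{m,n}\)
is invertible. So \(g\) is an isomorphism over \(U\), and \(B\) restricts
there to \(mK_U+nA|_U\). Consequently, if \(Z\) is normal and
\(\dim g^{-1}(\Sing W)\le1\), then \(g\) is small and
\begin{equation}
\label{eq:B}
mK_Z\sim B-ng^*A.
\end{equation}

Suppose that the algorithm stops at \(m\). Since
\(\Sing Z\subset g^{-1}(\Sing W)\), the threefold \(Z\) is normal by Lemma
\ref{lem:S2}(3). By \eqref{eq:B}, \(mK_Z\) is Cartier and \(g\)-ample, so
\(Z=W^\can\) by Lemma \ref{lem:criterion}. If \(W\) is \(\QQ\)-Gorenstein,
then \(g\) is an isomorphism and \(mK_W\) is Cartier. The converse is
clear, so the declaration is correct as well.

To see that the algorithm stops, take \(m\) such that
\(\bigoplus_j\cO_W(jmK_W)\) is generated in degree one. Such an \(m\)
exists by finite generation. The chosen basis of sections of
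\(\cF^W_{m,n}\) then gives a surjection of graded algebras
\[
\cO_W[y_0,\dots,y_r]\to\bigoplus_{j\ge0}\cO_W(jmK_W+jnA),
\]
and hence a closed immersion \(W^\can\to W\times\PP^r\). Its image is
integral and agrees with \(Z\) over \(U\), so it equals \(Z\). Thus \(Z\) is
normal and \(g\) is small. As \(\dim\Sing W\le1\), smallness gives
\(\dim g^{-1}(\Sing W)\le1\). Now \eqref{eq:B} shows that \(\cF^Z_{m,0}\)
is invertible, so this \(m\) passes both tests.
\end{proof}

\subsection{Lifting to the classical minimal model program}

In this subsection the base field is \(\CC\). A \emph{crepant
\(\QQ\)-factorial model} of a log terminal threefold \(X\) is a
\(\QQ\)-factorial log terminal threefold \(X'\) with a birational morphism
\(\pi\colon X'\to X\) such that \(K_{X'}=\pi^*K_X\). A \emph{classical step}
is the divisorial contraction or the flip of a \(K\)-negative extremal ray
of a \(\QQ\)-factorial log terminal threefold. Its result is again such a
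threefold.

\begin{thm}
\label{thm:classical-MMP}
The following hold.
\begin{enumerate}
\item \textup{(\cite[Corollary 1.4.3]{BCHM10})} Every log terminal threefold
has a crepant \(\QQ\)-factorial model.
\item \textup{(\cite{Kaw92})} There is no infinite sequence of classical
steps.
\item \textup{(\cite{Sho93}, \cite{Kaw92}, \cite[Theorem 3.24]{KM98})} Let
\(X'\to W\) be a birational morphism from a \(\QQ\)-factorial log terminal
threefold to a normal variety. Then finitely many classical steps over
\(W\) lead to a threefold \(X''\) such that \(K_{X''}\) is semi-ample over
\(W\).
\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:lift}
Let \(f\colon X\to W\) be a birational morphism from a log terminal
threefold to a normal variety. Suppose that \(f\) contracts a curve and
that \(-K_X\) is \(f\)-ample. Then \(\cA_W\) is finitely generated and
\(W^\can\) is log terminal. Moreover, from any crepant \(\QQ\)-factorial
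model \(X'\) of \(X\), a nonempty sequence of classical steps leads to a
crepant \(\QQ\)-factorial model of \(W^\can\).
\end{lem}

\begin{proof}
A model \(X'\) exists by Theorem \ref{thm:classical-MMP}(1). Given any such
model, apply part (3) of that theorem to \(X'\to W\). At least one step
occurs, because \(K_{X'}\) is the pullback of \(K_X\) and so is not nef over
\(W\). The relatively semi-ample divisor \(K_{X''}\) defines birational
morphisms
\[
X''\xrightarrow{h}Z\xrightarrow{g}W
\]
such that \(Z\) is normal, \(K_Z\) is \(\QQ\)-Cartier and \(g\)-ample, and
\(K_{X''}=h^*K_Z\). Thus \(Z\) is log terminal, and \(X''\) is a crepant
\(\QQ\)-factorial model of \(Z\). By Lemma \ref{lem:criterion}, it remains
to show that \(g\) is small.

Let \(V\) be a common resolution of \(X'\) and \(X''\), with induced
morphisms \(p\colon V\to X\) and \(q\colon V\to Z\), and put
\(E:=p^*K_X-q^*K_Z\). The coefficient in \(E\) of a prime divisor \(G\) is
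the difference of discrepancies \(a(G,X'')-a(G,X')\). Classical steps do
not decrease discrepancies \cite[Lemma 3.38]{KM98} and extract no divisor.
Hence \(E\) is effective and exceptional over \(X''\), and so also over
\(Z\).

Suppose that \(g\) contracts a surface, and let \(P\subset V\) be its strict
transform. A general point \(v\in P\) lies outside the support of \(E\),
and \(q\) is an isomorphism near \(v\). The image of \(P\) in \(W\) has
dimension at most one, so some curve \(C\) through \(v\) is mapped to a
point of \(W\). Then \(q^*K_Z\cdot C>0\) and \(E\cdot C\ge0\). As \(-K_X\)
is \(f\)-ample, we reach the contradiction
\[
0\ge p^*K_X\cdot C=q^*K_Z\cdot C+E\cdot C>0.\qedhere
\]
\end{proof}

\subsection{The three-dimensional minimal model program}

We return to the field \(k\) and combine the two searches.

\begin{algorithm}[H]
\raggedright
\caption{Running the minimal model program}
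\label{algo:MMP}

\textbf{Input:} An embedded log terminal threefold \(X\).

\textbf{Output:} A sequence as in Theorem \ref{thm:main}, with the graph of
each map.

\textbf{Procedure:} Put \(Y:=X\), and begin the sequence with \(X\).
\begin{enumerate}
\item Apply Algorithm \ref{algo:contraction} to \(Y\). If it returns
``nef,'' stop. Otherwise append the contraction \(f\colon Y\to W\) to the
sequence.
\item If \(\dim W<3\), stop.
\item Apply Algorithm \ref{algo:model} to \(W\), obtaining
\(g\colon Z\to W\). If \(W\) is \(\QQ\)-Gorenstein, put \(Y:=W\). If not,
append \(g^{-1}\colon W\dashrightarrow Z\) and put \(Y:=Z\). Go to Step 1.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a round of Algorithm \ref{algo:MMP} starts with a log terminal
threefold \(Y\), as the first one does. Step 1 finishes by Proposition
\ref{prop:contraction}. If Step 3 is reached, then \(f\) is birational,
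because \(\dim W=3\) and \(f_*\cO_Y=\cO_W\). The components of \(Y_\CC\)
being conjugate, \(f\) contracts a curve on each of them, and Lemma
\ref{lem:lift} applies to each. Hence \(\cA_W\) is finitely generated and
\(W^\can\) is log terminal. By Proposition \ref{prop:model}, Step 3
finishes and, in both cases, replaces \(Y\) with \(W^\can\). So the next
round again starts with a log terminal threefold.

Fix a component of \(X_\CC\) and a crepant \(\QQ\)-factorial model of it.
By Lemma \ref{lem:lift}, each completed round takes the current model, by
at least one classical step, to a crepant \(\QQ\)-factorial model of a
component of the new \(Y_\CC\). By Theorem \ref{thm:classical-MMP}(2), there
are only finitely many rounds.

Every contraction in the output starts from a \(\QQ\)-Gorenstein variety,
and a map \(g^{-1}\) is appended only when \(W\) is not \(\QQ\)-Gorenstein.
With Propositions \ref{prop:contraction} and \ref{prop:model}, this gives
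properties (1) and (2). Stopping in Step 1 and stopping in Step 2 are the
two alternatives of property (3).
\end{proof}

\begin{rem}
It is also shown in \cite{Yas26} that each birational round is a step with
scaling in the sense of \cite[Definition 1]{Kol21} and
\cite[Definition 3.5]{Has25}. This holds for our rounds
\(Y\xrightarrow{f}W\xleftarrow{g}Z\) too. Let \(H\) be the hyperplane class
of \(Y\), \(\lambda\) its nef threshold, and \(H_Z\) its birational
transform on \(Z\). We know that \(f\) is defined by \(K_Y+\lambda H\),
that \(g\) is small, and that \(-K_Y\) and \(K_Z\) are ample over \(W\).
Pushing \eqref{eq:pullback} forward to \(W\) and using the smallness of
\(g\), we get \(4m(K_Z+\lambda H_Z)\sim g^*A\). So \(H_Z\) is
\(\QQ\)-Cartier, and
\[
\lambda\bigl(K_Z+(\lambda-\epsilon)H_Z\bigr)
=(\lambda-\epsilon)(K_Z+\lambda H_Z)+\epsilon K_Z
\]
is ample for \(0<\epsilon\ll1\), as required.
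\end{rem}

\end{document}
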